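\documentclass[reprint,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\GE}{\Gamma_{\!E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Late-Time Hawking Evaporation of the Rotating Dymnikova Regular Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how a rotating Dymnikova black hole approaches its cold remnant. We derive the near-remnant emission rates of massless scalars, fermions and photons for an arbitrary ratio of angular velocity to temperature, with all multipoles included, and solve the coupled adiabatic equations for the mass and the spin at late times. Photons are quenched faster than fermions at every value of this ratio. Evaporation never overspins the hole, and every evaporation history ends at the nonrotating remnant. The excess mass falls as $t^{-1/(1+\lambda)}$, where $\lambda=0.7341$ is the throat radius in units of the horizon radius. Without scalars the spin decays as $T_H^{\alpha}$ with $2.52<\alpha<3.09$. With a massless scalar the nonrotating solution is unstable. Any nonzero spin drives the hole toward extremal rotation, and the fermion share of the luminosity tends to $1/(4+2\lambda)$ instead of zero, independently of the numbers of species. The results hold for a class of regular cores that also contains the Hayward and Bardeen models.
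\end{abstract}

\maketitle

\section{Introduction}

A black hole loses mass and angular momentum at rates fixed by its temperature, its angular velocity and the greybody factors of the exterior geometry \cite{Hawking,Page1}. For the Kerr solution the outcome of this competition is known numerically. Fields with spin remove the rotation faster than the mass \cite{Page2}, while purely scalar emission leaves a finite spin parameter \cite{CHT}.

Regular black holes pose a different problem, because their evaporation slows down near a remnant of zero temperature. For the static Dymnikova geometry \cite{Dymnikova}, Konoplya found that bosons are suppressed more strongly than fermions \cite{Konoplya}. Skvortsova computed the fluxes by direct integration, showed that the residual emission becomes fermion dominated, and estimated the evaporation time from a fitted low-temperature tail \cite{Skvortsova}. Rotation was left there as an open problem. Kov\'a\v{c}ik has since obtained the low-frequency greybody factors of exactly extremal static regular black holes \cite{Kovacik}. Zou, Yuan and Cao have found the Maxwell dipole power of the static Hayward black hole through first subleading order in the temperature \cite{Zou}. Scalar emission from a rotating black bounce has been followed numerically \cite{Calza}. We know of no derivation of the joint approach of mass and spin to a regular remnant.

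Rotation cannot be dismissed as a small correction. The angular velocity $\Omega$ enters the spectrum through $\Omega/T_H$, and both quantities vanish at the remnant. The late emission is thermal or superradiant according to which of them vanishes first.

Here we solve this problem for massless fields of spin $0$, $1/2$ and $1$. The calculation is semiclassical and adiabatic, and the core length is held fixed, as in Ref.~\cite{Skvortsova}. Gravitons are not included, since their equation depends on how the source of the geometry responds to perturbations \cite{Kovacik}.

The main result is a classification of the late-time histories. Selective quenching of photons persists at every $\Omega/T_H$. Without scalars this ratio tends to zero or to a unique finite value, according to an explicit criterion, and the Dymnikova core belongs to the first case. With scalars it diverges for any nonzero spin. In all rotating cases the excess mass follows the same power of time, which is set by the lightest channel able to carry angular momentum.

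\section{Rotating Geometry and Extremality}

We use units $G=c=\hbar=k_B=1$ and the standard G\"urses--G\"ursey rotating extension of a static mass function \cite{GG,BambiModesto},
\begin{equation}
\begin{aligned}
ds^2={}&-\frac{\Delta}{\Sigma}(dt-a\sin^2\!\vartheta\,d\varphi)^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\vartheta^2\\
&+\frac{\sin^2\!\vartheta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right]^2 .
\end{aligned}
\end{equation}
Here $\Sigma=r^2+a^2\cos^2\vartheta$, $\Delta=r^2+a^2-2r\cM(r)$ and $J=Ma$. The mass function is
\begin{equation}
\cM=MF(z),\qquad z=r/r_c,\qquad r_c\propto M^\gamma,
\end{equation}
with $0\le\gamma<1$. The profile $F$ is smooth and positive, and $F=1+O(1/z)$ with a differentiable remainder. We assume that $\sigma=zF'/F$ has $\sigma'<0$ and decreases from a value above $1$ to $0$. The Dymnikova core has
\begin{equation}
F=1-e^{-z^3},\qquad r_c^3=2Mr_0^2,\qquad \gamma=1/3 .
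\end{equation}
The family $F=z^3(1+z^N)^{-3/N}$ \cite{FanWang} contains the Hayward core ($N=3$, $\gamma=1/3$) \cite{Hayward} and the Bardeen core ($N=2$, $\gamma=0$).

Horizons satisfy $\ln2\cM=\ln(r+a^2/r)$. As functions of $\ln r$, the left side is strictly concave and the right side is convex. There are therefore at most two horizons, and $\Delta'>0$ outside the outer one, $r_+$. Its surface gravity and angular velocity are
\begin{equation}
\kappa=2\pi T_H=\frac{\Delta'(r_+)}{2(r_+^2+a^2)},\qquad
\Omega=\frac{a}{r_+^2+a^2}.
\end{equation}
Black holes occupy the region $M\ge M_e$, $|a|\le a_e(M)$, where $a_e^2=\max_r(2r\cM-r^2)$. Its tip, $M=M_e$ and $a=0$, is the static remnant.

On the extremal line $\sigma=(r_+^2-a^2)/(r_+^2+a^2)$. Since $\partial_M\cM=(1-\gamma\sigma)\cM/M$, we have
\begin{equation}
\label{eq:dae}
\frac{da_e^2}{dM}=\frac{(r_+^2+a^2)(1-\gamma\sigma)}{M}.
\end{equation}
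For $J_e=Ma_e$ this gives
\begin{equation}
\label{eq:slope}
\Omega\,\frac{dJ_e}{dM}=1-\frac{1+\gamma}{2}\,\sigma<1 .
\end{equation}

From now on the horizon radius of the remnant is the unit of length. Two numbers characterize the core:
\begin{equation}
\lambda^2=\frac{2}{\Delta''}=-\frac{2}{z\sigma'}\bigg|_{\sigma=1},
\qquad \beta=\frac{2}{1-\gamma}\ge2 .
\end{equation}
The first is the squared radius of the AdS$_2$ throat of the remnant. For the Dymnikova core $\lambda^2=2/(3u-2)$, where $u=1.9038137$ solves $e^u=1+3u$, so $\lambda=0.734081$. For the family above $\lambda^2=3/N$.

Let $\eps=(\kappa^2+\Omega^2)^{1/2}$ and $\rho=r-r_+$. Expanding $\Delta$ about its minimum and using Eq.~\eqref{eq:dae}, we find
\begin{equation}
\label{eq:excess}
\begin{aligned}
a_e^2-a^2&=\lambda^2\kappa^2\,[1+O(\eps)],\\
M-M_e&=\tfrac12\beta M_e(\lambda^2\kappa^2+\Omega^2)\,[1+O(\eps)] .
\end{aligned}
\end{equation}
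Moreover $\Delta\asymp\rho(\rho+\kappa)$ and $\Delta'\asymp\rho+\kappa$ throughout the exterior when $\eps$ is small. The symbol $\asymp$ means that the ratio lies between two positive constants. We write $c$ and $C$ for such constants, and $\simeq$ when the ratio tends to one.

\section{Field Equations and Method}

The separation of the scalar, Dirac and Maxwell equations in the Kinnersley tetrad \cite{Teukolsky,Chandrasekhar} does not use the explicit form of $\Delta(r)$. For a mode $e^{-i\omega t+im\varphi}$ of spin $s$ and multipole $j$, define
\begin{equation}
K=(r^2+a^2)\omega-am,\qquad \cD=\partial_r-iK/\Delta .
\end{equation}
The angular eigenvalue $\Lambda$ is that of the Kerr problem. It is analytic in $a\omega$ on a disk independent of $j$, and it is unchanged when $m$ and $a$ both change sign. It equals $j(j+1)+O(ja\omega)$ for bosons and $(j+\frac12)^2+O(ja\omega)$ for fermions. We count a real, minimally coupled scalar as one state.

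All three radial problems can be written as
\begin{equation}
\label{eq:system}
\psi'+\frac{iK}{\Delta}\psi=X\chi,\qquad
\chi'-\frac{iK}{\Delta}\chi=Y\psi .
\end{equation}
For scalars $X=1/\Delta$ and $Y=\Lambda+iK'$. For fermions $X=Y=k/\sqrt\Delta$ with $k=\sqrt\Lambda$. For photons the $s=-1$ Teukolsky function obeys
\begin{equation}
\Delta(\partial_r+iK/\Delta)\cD R=(\Lambda+iK')R .
\end{equation}
We need it in detail only for small $a\omega$. Put
\begin{equation}
\begin{gathered}
B=\sqrt{\Lambda^2-4a\omega(a\omega-m)},\qquad
\mu=-\frac{2\omega}{\Lambda+B},\\
\psi=(1+i\mu r)\cD R-i\mu R,\qquad \chi=\frac{BR}{1+i\mu r}.
\end{gathered}
\end{equation}
Substitution gives Eq.~\eqref{eq:system} with $X=q/\Delta$ and $Y=B(1+i\mu r)^{-2}$, where $q=1+\mu^2r^2$. This is Lunin's form of the Maxwell problem \cite{Lunin,Dolan}. For scalars we set $q=1$.

Each system also has a real form,
\begin{equation}
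\label{eq:real}
u_1'=bu_2,\qquad u_2'=-bUu_1,
\end{equation}
with conserved current $\cJ={\rm Im}(\bar u_1u_2)$. For bosons $u_1=\psi$, $u_2=\Delta\psi'/q$ and
\begin{equation}
b=q/\Delta,\qquad U=(K^2-V\Delta)/q^2 ,
\end{equation}
where $V=\Lambda$ for scalars and $V=B(1-\mu^2r^2)/q$ for photons. For fermions $u_1=\psi-i\chi$, $u_2=\chi-i\psi$ and
\begin{equation}
b=\frac{K+k\sqrt\Delta}{\Delta},\qquad
U=\frac{K-k\sqrt\Delta}{K+k\sqrt\Delta}.
\end{equation}
In this case, exchanging $u_1$ and $u_2$ reverses the sign of $K$. We do so near the horizon whenever $K_+\equiv K(r_+)<0$. For photons one has the identity
\begin{equation}
|R|^2-|B^{-1}\Delta\cD^2R|^2=4K\cJ/B^2 .
\end{equation}
At infinity the two terms on the left, divided by $r^2$, are proportional to the outgoing and incoming energy fluxes \cite{TeukolskyPress}. Thus $\cJ$ defines the physical reflection coefficient.

The ingoing solution has $|\psi|\to1$ and $\chi\to0$ at the horizon. It carries $-\cJ=H$, with $H=K_+/q(r_+)$ for bosons and $H=1$ for fermions. If $I$ is its incoming current at infinity, the greybody factor and the occupation number of the emitted mode are
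\begin{equation}
\label{eq:N}
\Gamma=\frac HI,\qquad \mathcal N=\frac{\Gamma}{e^{2\pi y}\mp1},\qquad
y=\frac{\varpi}{\kappa},
\end{equation}
where $\varpi=\omega-m\Omega$ and the upper sign is for bosons. For $\varpi>0$ we have $0<\Gamma\le1$. At $\kappa=0$ only the modes with $0<\omega<m\Omega$ are emitted \cite{Unruh}.

Two standard tools control the ends of the radial line. For $\kappa>0$, the function $\phi=e^{i\theta}\psi$ with $\theta=\int K\,dr/\Delta$ solves the Volterra equation
\begin{equation}
\label{eq:volterra}
\phi(r)=1+\int_{r_+}^r\!\!dr'\,Xe^{2i\theta}\int_{r_+}^{r'}\!\!dr''\,Ye^{-2i\theta}\phi .
\end{equation}
Wherever $U>0$, the Liouville--Green amplitudes $v_\pm=U^{1/4}u_1\mp iU^{-1/4}u_2$ obey
\begin{equation}
\label{eq:LG}
v_\pm'=\pm ib\sqrt U\,v_\pm+\frac{U'}{4U}\,v_\mp ,
\end{equation}
so the change of their moduli is controlled by the total variation of $\ln U$ \cite{Olver}. For bosons at large $r$ we apply Eq.~\eqref{eq:LG} to $\Phi=u_1/\sqrt b$. This function satisfies $\Phi''+U_\infty\Phi=0$ with $U_\infty=K^2/\Delta^2+O(j^2/r^2)$.

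\section{Greybody Factors Near the Remnant}
\label{sec:gbf}

Fix $(s,j,m)$ and let $\omega$ and $\eps$ tend to zero, with no restriction on the ratios of $\omega$, $\kappa$ and $\Omega$. With $\eta=(\kappa^2+\varpi^2)^{1/2}$, we show that
\begin{equation}
\label{eq:main}
\mathcal N=A_{sj}\,\omega^{2j+1}g_\nu(\kappa,\varpi)\,\eta^{O(\omega+\eps)}\,[1+o(1)],
\end{equation}
where
\begin{equation}
g_\nu=\frac{\kappa^{2\nu}}{2\pi}\,e^{-\pi y}\left|\GE\!\left(\nu+\tfrac12+iy\right)\right|^2
\end{equation}
and $\GE$ is Euler's function. The index is
\begin{equation}
\nu=\begin{cases}\sqrt{\frac14+\lambda^2j(j+1)},&s=0,1,\\[2pt]
\lambda\,(j+\frac12),&s=\frac12 .\end{cases}
\end{equation}
By Stirling's formula, $g_\nu\to|\varpi|^{2\nu}\Theta(-\varpi)$ as $\kappa\to0$. The constants are
\begin{equation}
\label{eq:A}
\begin{aligned}
A_{0j}&=4(2\lambda^2)^{2\nu-1}\left[\frac{\GE(\nu+\frac12)}{(2j+1)!!\,D\,\GE(2\nu)}\right]^2,\\
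A_{1j}&=(1+1/j)^2A_{0j},\\
A_{\frac12j}&=(2\lambda^2)^{2\nu}\left[\frac{\GE(\nu)}{(2j)!!\,D\,\GE(2\nu)}\right]^2 .
\end{aligned}
\end{equation}
The number $D$ is defined by a static solution on the remnant. For bosons, $(\Delta\psi')'=j(j+1)\psi$ has a solution that behaves as $\rho^{\nu-1/2}$ in the throat and as $Dr^j$ at infinity. This solution is positive and nondecreasing, so $D>0$. For fermions the solution is $\exp(k\int dr/\sqrt\Delta)$, which goes from $\rho^\nu$ to $Dr^k$.

It suffices to consider sequences along which $(\kappa,\varpi)/\eta$ converges. We follow the ingoing solution outward. The regions are separated by a large constant $L$, which is sent to infinity last.

In the throat, $\rho\le L\eta$, we use $\rho/\eta$ as coordinate. The system tends to the one with $\Delta=2\kappa\rho+\rho^2/\lambda^2$, $K=\varpi$, $q=1$ and the spherical value of $\Lambda$. The ingoing solution also converges, up to a phase. If $\kappa/\eta$ has a positive limit, this follows from Eq.~\eqref{eq:volterra}. Otherwise $|\varpi|/\eta\to1$ and it follows from Eq.~\eqref{eq:LG}, because the variation of $\ln U$ on $\rho<\delta\eta$ vanishes uniformly as $\delta\to0$. With $\xi=\rho/(2\lambda^2\kappa)$, the limiting solutions for bosons and fermions are
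\begin{equation}
\begin{aligned}
\phi&={}_2F_1(\tfrac12+\nu,\tfrac12-\nu;1-iy;-\xi),\\
\phi&={}_2F_1(\nu,-\nu;\tfrac12-iy;-\xi).
\end{aligned}
\end{equation}
At large $\xi$ they behave, respectively, as
\begin{equation}
\label{eq:growth}
\begin{gathered}
\frac{\GE(1-iy)\GE(2\nu)\,\xi^{\nu-1/2}}{\GE(\nu+\frac12)\GE(\nu+\frac12-iy)},\\
\frac{\GE(\frac12-iy)\GE(2\nu)\,\xi^{\nu}}{\GE(\nu)\GE(\nu+\frac12-iy)} .
\end{gathered}
\end{equation}
The same convergence argument applies within the limiting family. The case $\kappa=0$ is therefore the limit of these expressions.

For $L\eta\le\rho\le1/L$, take $Z=(\psi,\chi/\rho)$ for bosons and $Z=(\psi,\chi)$ for fermions. Then
\begin{equation}
\frac{dZ}{d\ln\rho}=(\mathsf A+\mathsf E)Z,\qquad \mathsf E=O(\eta/\rho+\rho).
\end{equation}
The matrix $\mathsf A$ is constant. Its eigenvalues are $-\frac12\pm\nu$ for bosons and $\pm\nu$ for fermions, up to $O(\omega+\eps)$. Since $\int|\mathsf E|\,d\ln\rho=O(1/L)$, Gronwall's inequality shows that $Z$ follows the dominant eigenvector and its power law with relative error $O(1/L)$. The shift of the eigenvalue produces the factor $\eta^{O(\omega+\eps)}$ in Eq.~\eqref{eq:main}.

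On $1/L\le\rho\le L$ the system converges to the static one, which supplies the factor $D$. On $L\le\rho\le1/(L\omega)$ the Gronwall argument applies again, now with $\mathsf E=O(1/r+\omega r)$ and dominant power $r^j$ or $r^k$.

Finally, in the coordinate $\omega r$ the system tends to the flat one, and the incoming data select its regular solution. The variation of $\ln U$ or $\ln U_\infty$ beyond $r=L/\omega$ is $O(1/L)$, so the incoming current converges as well. The Bessel solutions give
\begin{equation}
\label{eq:far}
\begin{aligned}
I&=\tfrac14[(2j+1)!!]^2\omega^{-2j-1}&&(s=0,\ \psi\simeq r^j),\\
I&=[(2j)!!]^2\omega^{-2j-1}&&(s=\tfrac12,\ \psi\simeq r^k).
\end{aligned}
\end{equation}
For photons in flat space, $r\cD R-R$ obeys the same equation as $r$ times the scalar wave, and it carries the current $\cJ$. Its regular solution equals $r\psi/(1+1/j)$ at small $\omega r$, which explains $A_{1j}$. Combining Eqs.~\eqref{eq:N}, \eqref{eq:growth} and \eqref{eq:far} with $|\GE(1-iy)|^2=\pi y/\sinh\pi y$ and $|\GE(\frac12-iy)|^2=\pi/\cosh\pi y$ proves Eq.~\eqref{eq:main}.

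For the scalar monopole the dominant eigenvalue of $\mathsf A$ is $O(\omega)$, and $\eta\ge\omega$. The factor $\eta^{O(\omega)}$ then tends to one. Hence $\Gamma\simeq4\omega^2$, even when $\kappa\ll\Omega$.

Matching across a throat is a standard technique \cite{MS,Gubser,Bai}. The replacement $\omega\to\varpi$ in the throat factor was noted for slowly rotating charged black holes in Ref.~\cite{BIPU}. At $\kappa=\Omega=0$, Eq.~\eqref{eq:main} gives $\Gamma\propto\omega^{2j+1+2\nu}$, the law of Ref.~\cite{Kovacik}. The normalization can be checked for the Hayward dipole. There $\psi=(4r-3-r^{-2})/6$, so $D=2/3$ and $\Gamma\simeq4\omega^6$, which is the extremal result of Ref.~\cite{Zou} in our units.

\section{Energy and Angular-Momentum Emission Rates}
\label{sec:rates}

Let $n_s$ be the number of helicity states of spin $s$, not all zero. The proxy $P_\gamma+3P_D$ of Ref.~\cite{Skvortsova} corresponds to $n_0=0$, $n_{1/2}=3$ and $n_1=2$. The power and the torque are
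\begin{equation}
\begin{pmatrix}P\\ \cT\end{pmatrix}
=\sum_{s,j,m}\frac{n_s}{2\pi}\int_0^{\omega_{\max}}
\begin{pmatrix}\omega\\ m\end{pmatrix}\mathcal N\,d\omega .
\end{equation}
All multipoles are kept. The test-field approximation presupposes a frequency cutoff. We take $\omega_{\max}$ to be arbitrary but fixed, and no result depends on it.

By Eq.~\eqref{eq:main}, a multiplet with $j>0$ radiates a power $\asymp\eps^{2j+3+2\nu}$. The leading one is
\begin{equation}
\label{eq:p}
\begin{aligned}
j&=\tfrac12,&p&=4+2\lambda&&\text{if }n_{1/2}>0,\\
j&=1,&p&=5+\sqrt{1+8\lambda^2}&&\text{if }n_{1/2}=0,
\end{aligned}
\end{equation}
where $p$ is its exponent. For this multiplet define $n=2j+2$, $\cA=\sum_sn_sA_{sj}/2\pi$ and
\begin{equation}
\label{eq:W}
W(\kappa,\Omega)=\sum_{m=-j}^{j}\int_0^\infty\omega^n\,g_\nu(\kappa,\omega-m\Omega)\,d\omega .
\end{equation}
This function is homogeneous of degree $p$. We claim that, uniformly in $\Omega/\kappa$,
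\begin{equation}
\label{eq:rates}
P\simeq\frac{n_0\kappa^4}{120\pi}+\cA W,\qquad
\cT\simeq\frac{\cA}{n}\,\partial_\Omega W .
\end{equation}
The first term is the scalar monopole. The form of the torque follows by integrating Eq.~\eqref{eq:W} by parts. We now justify the integration over $\omega$, the \emph{relative} accuracy of the torque when $\Omega\ll\kappa$, and the sum over $j$.

For a fixed mode, Stirling's formula gives $g_\nu\le C\eta^{2\nu}\min(1,e^{-2\pi y})$. Below a small fixed frequency $\omega_0$, Eq.~\eqref{eq:main} therefore implies
\begin{equation}
\label{eq:dom}
\mathcal N\le C\omega^{2j+1}(\eps+\omega)^{2\nu}e^{-2\pi\omega/\eps}.
\end{equation}
Above $\omega_0$, the bound $\Gamma\le1$ makes $\mathcal N$ exponentially small. Dominated convergence in $\omega/\eps$ then applies. For the monopole we use $\omega/\kappa$ instead.

For $|\Omega|\le\kappa$ the leading contributions of $\pm m$ to the torque nearly cancel. To control their difference, freeze $\Delta$ and replace $a$ elsewhere by a variable $\tilde a$. Then $\mathcal N_{j,-m}$ is $\mathcal N_{jm}$ at $\tilde a=-a$, so it is enough to control $\partial_{\tilde a}\mathcal N$. Continue to $|{\rm Re}\,\tilde a|\le2\kappa$ and $|{\rm Im}\,\tilde a|\le\kappa/5j$, where $|{\rm Im}\,y|\le1/4$. The phase factors in Eq.~\eqref{eq:volterra} are then bounded by $C(1+\kappa/\rho'')^{1/4}$, which keeps the kernel integrable. Majorizing that equation gives
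\begin{equation}
\label{eq:major}
|\phi|\le C^j(1+\rho/\kappa)^{Cj}\qquad(\rho=O(1)),
\end{equation}
and the same bound holds for $\rho\phi'$.

The Gronwall bounds of Sec.~\ref{sec:gbf} do not use reality, and ${\rm Im}(b\sqrt U)$ and ${\rm Im}\sqrt{U_\infty}$ are integrable at infinity. For $\omega<\omega_0$, the analytic continuation of $I$ is thus bounded by its value at real $\tilde a$ times $C(1+\omega/\kappa)^C$. Cauchy's estimate shows that $\kappa\,\partial_{\tilde a}\mathcal N$ obeys Eq.~\eqref{eq:dom} up to another such factor. By Vitali's theorem, its rescaled limit is the derivative of the leading term. For $\omega\ge\omega_0$ the bounds $|I|\le\kappa^{-C}$ on the complex domain and $I\ge H$ on the real axis suffice, because of the Planck factor. Each multiplet therefore gives the torque predicted by Eq.~\eqref{eq:main}, with relative error $o(1)$.

It remains to bound the modes with $j\ge j_0$. We fix a large $L$ and then a large $j_0$, and $c$ and $C$ below do not depend on $j$. Set
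\begin{equation}
\rho_1=L(\kappa+|\varpi|/j),\qquad r_2=j/(L\omega).
\end{equation}
Then $\rho_1\le1$ for small $\eps$. Between $r_++\rho_1$ and $r_2$ there is a barrier, with $|K|\le(C/L)\,j\sqrt\Delta$.

Consider first $\rho\le\rho_1$. Since $(\sqrt\Delta)'\ge c$ and $|K'|\le C\omega\ll j$, the function $U$ changes sign exactly once, and $K/K_+$ stays close to one before this turning point. For fermions $U$ decreases there. For bosons $U'\le C\omega|K_+|-cj^2\Delta'$. Thus $U$ can increase only where $\rho\le C\omega|K_+|/j^2$, and there $U\asymp K_+^2$. The total increase of $\ln U$ is at most $C\omega^2/j^2<\ln\frac32$.

Any real solution of Eq.~\eqref{eq:real} satisfies $(u_2^2+Uu_1^2)'=U'u_1^2$. Apply this to the real part of the ingoing solution multiplied by an arbitrary phase. We obtain $|u_2|^2\le\frac32U_+$ up to the turning point, where $U_+=U(r_+)=\cJ^2$. Beyond that point ${\rm Re}(\bar u_1u_2)$ increases. While it is negative $|u_2|$ decreases, and once it is positive $|u_1|$ increases. Using $|\bar u_1u_2|^2=[{\rm Re}(\bar u_1u_2)]^2+U_+$, we find
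\begin{equation}
|u_1|^2\ge\tfrac23,\qquad {\rm Re}(u_2/u_1)\ge-\tfrac34\sqrt{U_+}
\end{equation}
all the way to $r_2$.

Inside the barrier put $\zeta=u_2/(u_1\sqrt{-U})$ and $w=(\zeta-1)/(\zeta+1)$. At $\rho_1$ we have ${\rm Re}\,\zeta\ge-4/5$, hence $|w|\le11$. The Riccati equation is
\begin{equation}
\label{eq:riccati}
w'=-2b\sqrt{-U}\,w-\frac{U'}{4U}(1-w^2),
\end{equation}
with $b\sqrt{-U}\ge cj/\rho$ and $|U'/U|\le C/\rho$. So $|w|<1/10$ at $2\rho_1$, and the disk $|w|\le1/5$ is invariant. From there $(\ln|u_1|)'\ge cj/\rho$, which gives $|u_1(r_2)|\ge(r_2/C)^{cj}$.

Between $r_2$ and $Lj/\omega$, the system for $(\Phi,\Phi'/\omega)$, or for $(\psi,\chi)$ in the fermionic case, has coefficients $O(\omega)$. Norms change by at most a factor $C^j$. Farther out, Eq.~\eqref{eq:LG} changes them by a bounded factor. The incoming and outgoing currents differ only by $H=O(j)$, so
\begin{equation}
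\label{eq:Ilarge}
|I|\ge(j/C\omega)^{cj}.
\end{equation}

For $|\Omega|\le\kappa$ this bound extends to complex $\tilde a$. At $2\rho_1$ the right side of Eq.~\eqref{eq:major} is at most $C^je^{|y|}$, after enlarging $C$. By Cauchy's estimate, $u_1$ and $w$ change little within a distance $\kappa C^{-j}e^{-|y|}$ of the real axis, and the argument based on Eq.~\eqref{eq:riccati} is unchanged. The incoming amplitude divided by the solution at $r_2$, both in flux normalization, is analytic. It is at most $C^j$ on this disk and at least $C^{-j}$ at its center. It therefore stays above $\frac12C^{-j}$ on a disk smaller by a further factor $C^{-j}$, where Eq.~\eqref{eq:Ilarge} again holds.

Consequently $\mathcal N$, and also $\kappa|\partial_{\tilde a}\mathcal N|$ when $|\Omega|\le\kappa$, are bounded by $C^j(\omega/j)^{cj}e^{-5\omega/\eps}$. The frequency integral of this bound is at most $(C\eps)^{cj}$. The modes with $j\ge j_0$ thus contribute $O(\eps^{cj_0})$ to $P$ and $O(\Omega\eps^{cj_0-1})$ to $\cT$. Taking $cj_0>p$ completes the derivation of Eq.~\eqref{eq:rates}. The same bounds show that $P$ and $\cT$ are continuous near the remnant.

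Selective quenching follows at once. The photon and fermion powers satisfy
\begin{equation}
\label{eq:quench}
\frac{P_\gamma}{P_D}\asymp\eps^{\,1+\sqrt{1+8\lambda^2}-2\lambda}.
\end{equation}
The exponent exceeds one for every core, and it equals $1.836$ for the Dymnikova core. This holds for thermal and superradiant emission alike.

For comparison, the last two rows of the power table in Ref.~\cite{Skvortsova} have logarithmic slopes in $T_H$ of about $6.1$ for fermions and $8.1$ for photons. The limiting values \eqref{eq:p} are $5.468$ and $7.305$. The ordering agrees, but a power law fitted to those rows is too steep at the endpoint.

\section{Adiabatic Evaporation Time}

The parameters evolve according to $\dot M=-P$ and $\dot J=-\cT$. By a history we mean a solution defined for all $t\ge0$. We take $J\ge0$.

Evaporation cannot overspin the hole. On the extremal line every emitted quantum has $\omega<m\Omega$, so $P<\Omega\cT$. Equation~\eqref{eq:slope} then gives
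\begin{equation}
\frac{d}{dt}\left[J_e(M)-J\right]=\cT-P\frac{dJ_e}{dM}>0 .
\end{equation}
The flow points into the black-hole region. Together with continuity, this shows that every initial state near the remnant generates a history. Far from it we make the usual assumption of the adiabatic model that the fluxes are finite and the solution can be continued.

Every history tends to the remnant, whatever its initial mass and spin. Indeed, near any other point of the black-hole region choose one mode and a short interval of small frequencies. If $\Omega\ne0$, choose them so that $\varpi$ is negative and bounded away from zero. Equation~\eqref{eq:LG} bounds $I$ from above there, so $P$ has a positive local lower bound. The mass decreases, and the part of the region with $M_e+\delta\le M\le M(0)$ is compact. Hence $M\to M_e$, which forces $J\to0$. The limit is never reached, because $P\le C\eps^4\le C(M-M_e)^2$.

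Near the remnant $\cT=O(J)$, so a nonzero $J$ stays nonzero. We call such a history rotating. We may use $J/M_e$ and $(a_e^2-a^2)^{1/2}/\lambda$ as coordinates in place of $\Omega$ and $\kappa$, since they differ by factors $1+O(\eps)$. Keeping the same symbols and using Eq.~\eqref{eq:dae}, we obtain
\begin{equation}
\label{eq:flow}
M_e\dot\Omega=-\cT,\qquad
\beta M_e\lambda^2\kappa\dot\kappa=\beta\Omega\cT-P ,
\end{equation}
where each term on the right of the second equation carries a factor $1+o(1)$. The term $\beta\Omega\cT$ describes heating by the loss of spin.

Put $x=\Omega/\kappa$, $W(x)=W(1,x)$ and $\tau=-\ln J$, which tends to infinity. Equations~\eqref{eq:rates} and \eqref{eq:flow} give
\begin{equation}
\label{eq:xflow}
\beta\lambda^2\frac{d\ln x}{d\tau}=h(x)+S\,[1+o(1)]+o(1+x^2),
\end{equation}
where
\begin{equation}
h=\frac{nxW}{W'}-\beta(\lambda^2+x^2),\qquad
S=\frac{n_0\kappa^2\Omega}{120\pi\,\cT}.
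\end{equation}

The function $h$ is strictly decreasing. To see this, define
\begin{equation}
G_l(v)=\int_0^\infty y^l\,g_\nu(1,y-v)\,dy .
\end{equation}
Each $G_l$ increases with $v$, and $G_l'=lG_{l-1}$ for $l\ge1$. Since $W=\sum_mG_n(mx)$,
\begin{equation}
W'''\propto G_{n-3}(jx)-G_{n-3}(-jx)>0\qquad(x>0).
\end{equation}
Together with $W'(0)=0$ and $W''(0)>0$, this shows that $W'/x$ is positive and increasing. So $W$ is an increasing and strictly convex function of $x^2$. Denoting derivatives with respect to $x^2$ by subscripts, we have $nxW/W'=nW/2W_1$ and
\begin{equation}
h_1=\frac n2\left(1-\frac{WW_2}{W_1^2}\right)-\beta<0,
\end{equation}
because $n/2\le2\le\beta$. At infinity $h/x^2\to n/p-\beta<0$. At the origin $h(0)=\beta\lambda^2(1/\alpha-1)$, with
\begin{equation}
\label{eq:alpha}
\alpha=2j^2\beta\lambda^2\,\frac{G_{n-2}(0)}{G_n(0)} .
\end{equation}

Suppose first that there are no scalars, so that $S=0$. Outside any neighborhood of its zero, the sign of $h$ eventually decides the sign of Eq.~\eqref{eq:xflow}. Hence $x$ has a limit $x_\infty$, the same for all rotating histories. If $\alpha<1$, it is the unique positive root of $h$. If $\alpha\ge1$, then $x_\infty=0$ and $d\ln\kappa/d\tau\to-1/\alpha$, that is,
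\begin{equation}
\label{eq:spindown}
J=T_H^{\,\alpha+o(1)} .
\end{equation}
In both cases, integrating $\dot M=-P$ with Eq.~\eqref{eq:excess} gives
\begin{equation}
\label{eq:kappat}
\kappa^{p-2}\simeq\frac{\beta M_e(\lambda^2+x_\infty^2)}{(p-2)\,\cA\,W(x_\infty)\,t}.
\end{equation}
The same formula with $x_\infty=0$ covers $J=0$.

For fermions, $\alpha=\frac12\beta\lambda^2G_1(0)/G_3(0)$ with $\nu=\lambda$. The product formula for $\GE$ shows that $g_{\nu'}(1,y)/g_\nu(1,y)$ increases with $y>0$ when $\nu'>\nu$. The ratio $G_1(0)/G_3(0)$ therefore decreases with $\nu$. At $\nu=0,\frac12,1,\frac32$ it reduces to Fermi and Bose integrals, with values
\begin{equation}
\frac{40}{7},\quad\frac{\pi^2\zeta(3)}{3\zeta(5)}=3.814,\quad
\frac{1428}{457},\quad 2.768 ,
\end{equation}
where $\zeta$ is now the Riemann function. These values give the entries of Table~\ref{tab:cores}. All three standard cores have $\alpha>1$, so their spin becomes negligible. The other case does occur for sharp cores: the family with $\gamma=0$ has $\alpha<120/7N$, which is below one for $N\ge18$.

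\begin{table*}[t]
\caption{Late-time constants when massless fermions are present. The exponent $\alpha$ of Eq.~\eqref{eq:spindown} applies without scalars. The last column is the limiting fermion share \eqref{eq:share} for a rotating history with scalars.}
\label{tab:cores}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Core & $\beta$ & $\lambda$ & $p$ & Mass exponent $1/(1+\lambda)$ & $\alpha$ & Fermion share\\
\hline
Dymnikova & 3 & 0.7341 & 5.468 & 0.5767 & $2.52<\alpha<3.09$ & 0.1829\\
Hayward & 3 & 1 & 6 & $1/2$ & $2142/457$ & $1/6$\\
Bardeen & 2 & $\sqrt{3/2}$ & 6.449 & 0.4495 & $4.15<\alpha<4.69$ & 0.2326\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Now let $n_0>0$. If $J=0$, the monopole dominates and $M-M_e\propto1/t$. This is the familiar Stefan--Boltzmann behavior \cite{Bonanno}, and the share of all other channels tends to zero. No rotating history follows it. Since $\cT\asymp\Omega\eps^{p-2}$ and $p>4$, we have $S\asymp\eps^{4-p}\to\infty$ on every bounded range of $x$, including arbitrarily small $x$. Equation~\eqref{eq:xflow} then forces $x\to\infty$.

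In this limit the multiplet \eqref{eq:p} radiates the power $P_*\simeq\cA W_0\Omega^p$ and exerts the torque $\cT\simeq pP_*/n\Omega$, where
\begin{equation}
W_0=W(0,1)=j^p\,\frac{n!\,\GE(2\nu+1)}{\GE(p+1)} .
\end{equation}
Let $Q=n_0\kappa^4/(120\pi\cA W_0\Omega^p)$ be the ratio of the monopole power to $P_*$. From Eq.~\eqref{eq:flow},
\begin{equation}
\frac{d\ln Q}{d\tau}=p+\frac{4x^2}{\lambda^2}\left[1-\frac{n(1+Q)}{\beta p}+o(1+Q)\right].
\end{equation}
Because $x\to\infty$, the bracket drives $Q$ to $\beta p/n-1>0$. Therefore
\begin{equation}
\label{eq:share}
\frac{P_*}{P}\longrightarrow\frac{n}{\beta p},
\end{equation}
and integration of the spin equation gives
\begin{equation}
\label{eq:Omegat}
\begin{aligned}
\Omega^{p-2}&\simeq\frac{nM_e}{p(p-2)\,\cA W_0\,t},\\
\kappa^4&\simeq\frac{120\pi\cA W_0}{n_0}\left(\frac{\beta p}{n}-1\right)\Omega^p .
\end{aligned}
\end{equation}

The mechanism is simple. Scalars remove energy but almost no spin, as they do for Kerr \cite{CHT}, and here they push the hole toward the extremal line. Further mass can then be lost only as fast as spontaneous emission removes $J$. The temperature adjusts until the scalars carry off the heat released in that process. For the Dymnikova core with fermions, the share \eqref{eq:share} is $1/(4+2\lambda)=0.183$. It does not depend on the numbers of species or on the initial data.

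Equations~\eqref{eq:excess}, \eqref{eq:kappat} and \eqref{eq:Omegat} show that every rotating history, with or without scalars, satisfies
\begin{equation}
\label{eq:universal}
M-M_e\simeq{\rm const}\times t^{-2/(p-2)} .
\end{equation}
With fermions the exponent is $1/(1+\lambda)$. For the Dymnikova core, $T_H\propto t^{-0.288}$ without scalars and $T_H\propto t^{-0.394}$ with them. In the static setting of Ref.~\cite{Skvortsova}, Eq.~\eqref{eq:kappat} replaces the fitted tail. The time needed to reach a final mass $M_f$ diverges as $(M_f-M_e)^{-1.734}$.

\section{Conclusion}

We have derived the emission rates of a rotating regular black hole near its remnant and classified the resulting adiabatic histories. The fermion dominance found numerically for the static Dymnikova geometry is the nonrotating case of Eq.~\eqref{eq:quench}, which holds for any spin-to-temperature ratio and for the whole class of cores considered here.

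The coupled evolution contains effects that a static calculation cannot show. Without scalars, the exponent $\alpha$ decides whether the rotation becomes negligible or locks to the temperature. With scalars, the static $1/t$ law is unstable to an arbitrarily small spin. It is replaced by the slower law \eqref{eq:universal}, and fermions keep a fixed share of the luminosity.

The limits $t\to\infty$ refer to the semiclassical equations. Physically they describe the range in which $J\gg\hbar$ and $\kappa$ exceeds the squared Planck length in our units. Below that scale, fluctuations of the throat become important \cite{BIPU,Bueno}. This range is wide when the core is much larger than the Planck length. The fields must also be light compared with $\max(\kappa,\Omega)$.

We have not treated gravitons. Any further channel with power $o(\eps^p)$ and torque $o(\Omega\eps^{p-2})$ leaves the late-time laws unchanged. We expect gravitons to be such a channel for the Dymnikova core with fermions, since the quadrupole barrier alone should cost a factor $\eps^7$ in power. Establishing this requires a dynamical theory of the core. Such a theory is also needed to decide whether the G\"urses--G\"ursey metric is the correct rotating extension. Massive thresholds and the quantum end of the evolution are the natural next steps.

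\end{document}
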